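\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[Escobar's theorem under optimal boundary regularity]{Escobar's Riemann mapping theorem and its stability under optimal boundary regularity}
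\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how regular a boundary must be for Escobar's higher-dimensional Riemann mapping theorem to hold. In every dimension $n\ge3$, all bounded domains of class $C^{1,\omega}$ carry a scalar-flat conformal metric with constant boundary mean curvature and finite boundary area if and only if $\int_0^1\omega(t)^2t^{-2}\,dt<\infty$. For $C^{1,\alpha}$ domains this means $\alpha>1/2$. The result holds in any ambient Riemannian manifold, under the usual spectral condition. When the integral converges, every non-smooth boundary has Sobolev quotient strictly below that of the ball, and the minimizers are quantitatively stable.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann mapping theorem provides a simply connected plane domain with a flat conformal metric whose boundary has constant curvature. Escobar \cite{E92} proposed the following version in dimension $n\ge3$: given a compact Riemannian manifold $(M,g)$ with boundary, find a conformal metric that is scalar-flat and has constant boundary mean curvature. Throughout the paper we write
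\[
m=n-1,\qquad a=\frac{n-2}{2},\qquad p=\frac ma=\frac{2(n-1)}{n-2},\qquad L_g=-\Delta_g+\frac{a}{2m}R_g .
\]
The metric $u^{4/(n-2)}g$ has the required properties when $u>0$ solves
\begin{equation}\label{P}
\begin{cases}
L_gu=0&\text{in }M,\\
\partial_\nu u+a\,h_gu=a\,c\,u^{p-1}&\text{on }\partial M.
\end{cases}
\end{equation}
Here $\nu$ is the outer normal, $h_g$ is the average of the principal curvatures, and the constant $c$ is the new mean curvature. Solutions are critical points of $Q(u)=E(u)/\|u\|^2_{L^p(\partial M)}$, where $E(u)=E(u,u)$ and
\begin{equation}\label{E}
E(u,v)=\int_M\Big(\nabla u\cdot\nabla v+\frac a{2m}R_guv\Big)d\mathrm{vol}_g+a\int_{\partial M}h_g\,uv\,d\sigma_g .
\end{equation}
The infimum $Q(M,\partial M)$ of $Q$ is a conformal invariant, called the Sobolev quotient. For the ball and the half-space it equals $Q_0:=a|\bbS^m|^{1/m}$, see \cite{E88}. A necessary condition for solving \eqref{P}, which is automatic if $R_g\ge0$, is that
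\begin{equation}\label{H}
\text{the first Dirichlet eigenvalue of $L_g$ on $M$ is positive.}
\end{equation}
It implies that $Q(M,\partial M)$ is finite. The works of Escobar \cite{E92,E96}, Marques \cite{M05,M07}, Almaraz \cite{Al}, Chen \cite{Ch}, and Mayer and Ndiaye \cite{MN} settled the smooth case.

\begin{thmA}
If $\partial M$ is smooth and \eqref{H} holds, then \eqref{P} has a positive solution.
\end{thmA}

The stability of minimizers was studied by Borquez, Caju and Van Den Bosch \cite{BCV}, following the work of Engelstein, Neumayer and Spolaor \cite{ENS} on closed manifolds. Let $\cM$ be the set of positive minimizers of $Q$, and let $d(u,\cM)=\inf_{v\in\cM}\|u-v\|_{H^1}/\|u\|_{H^1}$.

\begin{thmB}[\cite{BCV}]
If $\partial M$ is smooth, $R_g\ge0$ and $Q(M,\partial M)<Q_0$, there are $C>0$ and $\gamma\ge0$ such that every nonnegative $u\in H^1(M)$ with nonzero trace satisfies
\begin{equation}\label{stab}
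Q(u)-Q(M,\partial M)\ge C\,d(u,\cM)^{2+\gamma}.
\end{equation}
\end{thmB}

In the plane, smoothness plays no role in the existence of the Riemann map. By the theorem of Kellogg and Warschawski, the conformal factor is even continuous and positive up to the boundary as soon as the normal has a modulus of continuity $\omega$ with $\int_0^1\omega(t)t^{-1}dt<\infty$ \cite[Theorem 3.5]{Po}. This leads to the question: \emph{how much boundary regularity do existence and stability require in higher dimensions?} We give the exact answer in terms of the modulus of continuity of the normal.

To state it, let $M$ be the closure of a connected, relatively compact open subset of a smooth Riemannian manifold of dimension $n\ge3$, with $\partial M\ne\emptyset$. A \emph{modulus} is a continuous, increasing, concave function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. The boundary is of class $C^{1,\omega}$ if $M$ is locally of the form $\{x_n\ge\phi(y)\}$, where $x=(y,x_n)$ and $|\nabla\phi(y)-\nabla\phi(y')|\le C\omega(|y-y'|)$. The relevant condition is
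\begin{equation}\label{D}
\int_0^1\frac{\omega(t)^2}{t^2}\,dt<\infty .
\end{equation}
Under \eqref{D}, the last term in \eqref{E} is defined by smooth approximation of the boundary, and $E$ is a bounded form on $H^1(M)$. We then read \eqref{P} as $E(u,v)=ac\int_{\partial M}u^{p-1}v\,d\sigma_g$ for all $v\in H^1(M)$.

\begin{theorem}\label{thm:main}
Let $n\ge3$, let $\omega$ satisfy \eqref{D}, and let $M$ have $C^{1,\omega}$ boundary and satisfy \eqref{H}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Problem \eqref{P} has a positive solution $u\in H^1(M)\cap C(M)$.
\item If $\partial M$ is not smooth, then $Q(M,\partial M)<Q_0$.
\item If $Q(M,\partial M)<Q_0$, the infimum is attained and \eqref{stab} holds for some $C>0$ and $\gamma\ge0$.
\end{enumerate}
\end{theorem}

When \eqref{D} fails, there are counterexamples arbitrarily close to every smooth domain, including the ball. They are smooth except at one point $z$, so their statement needs no notion of weak solution. For such domains, the Sobolev quotient means the infimum of $Q$ over Lipschitz functions vanishing near $z$.

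\begin{theorem}\label{thm:sharp}
Let $n\ge3$ and suppose that $\omega$ does not satisfy \eqref{D}. Let $\partial M$ be smooth and $z\in\partial M$. For each of the following properties there are domains $M'$ that have it, are arbitrarily close to $M$ in $C^{1,\omega}$, and are smooth away from $z\in\partial M'$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $Q(M',\partial M')=-\infty$, and for no $c\in\R$ does \eqref{P} have a smooth positive solution on $M'\setminus\{z\}$ with $\int_{\partial M'}u^p\,d\sigma_g<\infty$.
\item $Q(M',\partial M')$ equals a prescribed number $Y$ with $0<Y<Q(M,\partial M)$, and there is no minimizer: no smooth positive solution on $M'\setminus\{z\}$ satisfies $u\in H^1(M')$, $\|u\|_{L^p(\partial M')}=1$ and $ac=Y$.
\end{enumerate}
\end{theorem}

Since \eqref{H} always holds in $\R^n$, the two theorems give the following.

\begin{corollary}
Let $n\ge3$. Every bounded $C^{1,\omega}$ domain in $\R^n$ carries a scalar-flat conformal metric with constant boundary mean curvature and finite boundary area if and only if \eqref{D} holds. For $C^{1,\alpha}$ domains, this is the case exactly when $\alpha>1/2$.
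\end{corollary}

The main point is Theorem~\ref{thm:main}(ii). The usual test functions are built from the second fundamental form at a point, and here it may exist at no point. We therefore treat the inequality $Q(M,\partial M)\ge Q_0$ as the hypothesis of a regularity theorem. We construct a test function at every boundary point and every scale. Up to cubic errors, its energy lies below $Q_0$ by a multiple of the squared distance from the boundary to a sphere at that scale. For $n\ge4$, two applications of this estimate give two derivatives of the boundary, which then turns out to be umbilic and smooth. For $n=3$ we use the positive mass theorem on smooth approximations.

\begin{remark}
For non-smooth boundaries in dimension $n\ge4$, the proof uses neither Theorem A nor any positive mass theorem. As in \cite{BCV,ENS}, the constants in \eqref{stab} are not explicit.
\end{remark}

Recent work on the stability of boundary and fractional Yamabe functionals includes \cite{AB,LY,MS}. At low regularity, Holst and Tsogtgerel \cite{HT} obtained the classification by sign of curvature for Sobolev metrics on manifolds with boundary, and Avalos, Cogo and Royo Abrego \cite{ACR} treated the Yamabe problem for $W^{2,q}$ metrics on closed manifolds. These results do not apply here, since flattening our boundaries gives metrics that are in general only in $C^0\cap W^{1,2}$. For stratified spaces see \cite{ACM}, and for nonexistence on orbifolds see \cite{Vi}. In our counterexamples every tangent cone is a half-space.

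Several of our arguments have earlier models. The expansion in spherical harmonics is in the spirit of Fuglede \cite{Fu}. The logarithmic gain in dimension four was found in the smooth case by Marques \cite{M07}. The variation of the mass in dimension three is the rigidity argument of Schoen and Yau \cite{SY}. Oscillating boundaries were used in \cite{Gl,CEK} to violate the Minkowski inequality. Finally, the passage from compactness to \eqref{stab} follows \cite{CES,ENS,BCV}.

The paper is organized as follows. Section~\ref{sec:half} contains the model computation in the half-space. In Section~\ref{sec:prelim} we define the mean curvature and estimate the test functions. Section~\ref{sec:proofs} proves the two theorems. The appendices treat compactness, regularity and the Lyapunov--Schmidt reduction.

\section{The case of the half-space}\label{sec:half}

Let $\phi\in C^1_c(\R^m)$ with $\phi(0)=0$ and $|\nabla\phi|\le1/10$, and give $\Omega=\{x_n\ge\phi(y)\}$ the Euclidean metric $g_e$. For $\delta>0$ set
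\[
U=|x+\delta e_n|^{-2a},\quad w=|y|^2+\delta^2,\quad s=\frac{\delta\phi}{w},\quad \xi=\frac{\phi^2}{w},\quad W=\sqrt{1+|\nabla\phi|^2}.
\]
The function $U$ is extremal on $\R^n_+$. With $V_0=\int w^{-m}dy=(2\delta)^{-m}|\bbS^m|$ we have
\begin{equation}\label{Q0}
Q_0V_0^{2/p}=2a\delta V_0 .
\end{equation}
Let $\chi$ be the Poisson extension to $\R^n_+$ of $\chi_0=2as\,w^{-a}$, and put
\[
\hat\chi(x)=\chi(y,x_n-\phi(y)),\qquad u=U+\hat\chi .
\]
On any domain we define $J(v)=E(v)-\frac{4a^2\delta}{m}\int_{\partial}|v|^p\,d\sigma$, and we write $J^e$ for this functional on $(\Omega,g_e)$. If $\phi$ is smooth, Green's formula gives
\begin{equation}\label{Je}
\begin{split}
J^e(u)={}&\int_\Omega|\nabla\hat\chi|^2+\int(U+2\chi_0)\,\partial_\nu U\,W\,dy\\
&+\frac am\int\Big(\Delta\phi-\frac{\phi_i\phi_j\phi_{ij}}{W^2}\Big)u^2\,dy-\frac{4a^2\delta}{m}\int u^p\,W\,dy .
\end{split}
\end{equation}
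On $\partial\Omega$ we have $|x+\delta e_n|^2=w(1+2s+\xi)$ and $W\partial_\nu U=2a|x+\delta e_n|^{-n}(\delta+\phi-y\cdot\nabla\phi)$. With $\eps=|\nabla\phi|+|\phi|w^{-1/2}$, Taylor's formula yields
\begin{equation}\label{taylor}
\begin{split}
u&=w^{-a}\big(1-a\xi+an\,s^2+O(\eps^3)\big),\\
u^pW&=w^{-m}\big(1-m\xi+mn\,s^2+\tfrac12|\nabla\phi|^2+O(\eps^3)\big),\\
(U+2\chi_0)\,\partial_\nu U\,W&=2aw^{-m}\big(\delta(1-2s-m\xi+2n\,s^2)\\
&\qquad\qquad+(1-2s)(\phi-y\cdot\nabla\phi)+O(w^{1/2}\eps^3)\big).
\end{split}
\end{equation}
Let $J_2$ be the part of \eqref{Je} of order at most two in $\phi$. That is, we replace the first term by $\int_{\R^n_+}|\nabla\chi|^2$ and the third by $-\frac am\int\nabla\phi\cdot\nabla w^{-2a}$, and we drop the remainders \eqref{taylor} in the other two. This makes sense for $\phi\in C^1_c$. Define also the excess
\[
e(\delta)=\inf_{b\in\R^m,\ \kappa\in\R}\ \delta^{-m}\int_{|y|<\delta}|\nabla\phi-b-\kappa y|^2\,dy .
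\]

\begin{lemma}\label{lem:model}
We have $J_2=\big(2a-\frac{4a^2}{m}\big)\delta V_0-F_\delta$, where
\begin{equation}\label{Fbounds}
C^{-1}\delta^{2-n}e(\delta)\le F_\delta\le C\delta\int w^{-m}\eps^2\,dy,\qquad C=C(n).
\end{equation}
\end{lemma}

\begin{proof}
The constant term is as stated. Since $2a=m-1$, the linear terms add up to
\[
2a\int w^{-m}\Big(\Big(1-\frac{2\delta^2}{w}\Big)\phi-\frac1m\,y\cdot\nabla\phi\Big)=-\frac{2a}{m}\int\dv(\phi\,w^{-m}y)=0 .
\]
For the quadratic terms we use the integration by parts
\[
\int w^{-m-1}\,y\cdot\nabla(\phi^2)=\int w^{-m}\big((m+2)\xi-2n\,s^2\big)
\]
once for each of the following equalities:
\begin{align*}
F_\delta+\int_{\R^n_+}|\nabla\chi|^2
&=\frac{2a^2\delta}{m}\int w^{-m}\big(|\nabla\phi|^2-2m\xi+2mn\,s^2\big)\\
&=\frac{2a^2\delta}{m}\int w^{-m}\Big(\Big|\nabla\phi-\frac{2\phi y}{w}\Big|^2+4ma\,s^2\Big).
\end{align*}
This gives the upper bound. Now identify $(\R^m,(2\delta/w)^2dy^2)$ with the punctured unit sphere, and expand $f=2s$ in spherical harmonics $f_l$. The last line equals
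\[
\frac{a^2}{m}(2\delta)^{2-n}\int_{\bbS^m}\big(|\nabla f|^2+ma\,f^2\big).
\]
Since $\chi_0=a(2\delta)^{-a}(2\delta/w)^af$, the conformal equivalence of the half-space and the ball gives $\int|\nabla\chi|^2=a^2(2\delta)^{2-n}\sum_l(l+a)\|f_l\|_2^2$. The eigenvalues of the sphere are $l(l+m-1)$, so
\[
F_\delta=\frac{a^2}{m}(2\delta)^{2-n}\sum_{l\ge2}l(l-1)\|f_l\|_2^2 .
\]
The sum controls $\|f-f_0-f_1\|^2_{H^1(\bbS^m)}$. Moreover $f-f_0-f_1=2\delta(\phi-P)/w$, where $P$ is a combination of $1$, $y_i$ and $|y|^2$. Restricting to the hemisphere $|y|<\delta$ gives the lower bound.
\end{proof}

\section{General manifolds: mean curvature and test functions}\label{sec:prelim}

From here to the end of Section~\ref{ssec:exist}, and in the appendices, the hypotheses of Theorem~\ref{thm:main} are in force. By \eqref{D} and monotonicity, $\omega(r)=o(r^{1/2})$.

\subsection{The boundary term}
For a bounded function $f$ on $\R^m$ with modulus of continuity $\omega_f$, let
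\[
\|f\|_X=\|f\|_\infty+\Big(\int_0^1\omega_f(t)^2t^{-2}dt\Big)^{1/2}.
\]
We use the same definition on balls. The space $X$ is stable under composition with smooth functions, and
\begin{equation}\label{alg}
\|f_1f_2\|_X\le\|f_1\|_\infty\|f_2\|_X+\|f_2\|_\infty\|f_1\|_X .
\end{equation}
By dominated convergence, mollifications converge in $X$. So does every uniformly convergent sequence with a common modulus $C\omega$.

Let $\tilde f(\cdot,t)$ be the mollification of $f$ at scale $t$, so that $|\nabla_{y,t}\tilde f|\le C\omega_f(t)/t$. For $A,f\in X$ and $v$ compactly supported in $\R^m\times[0,1)$, set
\begin{equation}\label{pairing}
\pair{A\,\partial_if}{v}=\iint\Big(\partial_i(\tilde Av)\,\partial_t\tilde f-\partial_t(\tilde Av)\,\partial_i\tilde f\Big)dy\,dt .
\end{equation}
This is a familiar device for Jacobians, see \cite{LS}. For smooth data the integral equals $\int A\,\partial_if\,v(y,0)\,dy$. The integrand has the form $\mathbf b\cdot\nabla v+\mathbf c\,v$ with
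\begin{equation}\label{bc}
|\mathbf b|\le C\|A\|_\infty\frac{\omega_f(t)}{t},\qquad|\mathbf c|\le C\frac{\omega_A(t)\,\omega_f(t)}{t^2}.
\end{equation}
We have $\sup_t\|v(\cdot,t)\|_{L^2}\le C\|v\|_{H^1}$. Hence, for functions supported in a fixed bounded set,
\begin{equation}\label{pairbound}
\begin{split}
|\pair{A\,\partial_if}{uv}|&\le C\|A\|_X\|f\|_X\|u\|_{H^1}\|v\|_{H^1},\\
|\pair{A\,\partial_if}{v}|&\le C\|A\|_X\|f\|_X\|v\|_{H^1}.
\end{split}
\end{equation}
By approximation, the pairing depends only on $f$ and on the product $A\,v(\cdot,0)$. Extending a boundary function $v\in X$ by a cutoff of $\tilde v$, we see that the second estimate also holds with $\|v\|_X$ in place of $\|v\|_{H^1}$.

For a smooth graph $x_n=\phi(y)$ in any chart,
\begin{equation}\label{hform}
m\,h_g\,d\sigma_g=\big(A^{ij}(x,\nabla\phi)\,\partial_i\phi_j+A^0(x,\nabla\phi)\big)\,dy .
\end{equation}
Here $A^{ij}$ is a smooth function of $g(x)$ and $\nabla\phi$, while $A^0$ is linear in $\partial g(x)$ with coefficients of the same kind. For $\phi\in C^{1,\omega}$ we define the distribution $h_g\,d\sigma_g$ by \eqref{hform} and \eqref{pairing}, with $t=x_n-\phi(y)$. We denote its action by $\pair{h}{v}$.

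Mollifying the graphs in finitely many charts, one after another, gives smooth boundaries $\partial M_j$ that converge to $\partial M$ in $C^1$ and are uniformly $C^{1,\omega}$. In every chart the gradients of their graphs converge in $X$. Thus $\pair hv=\lim\int_{\partial M_j}h_gv\,d\sigma_g$ for smooth $v$. It follows that the definition does not depend on the chart, and that $E$ is covariant under smooth conformal changes. Formula \eqref{Je} extends to $\phi\in C^{1,\omega}$ in the same way.

\begin{lemma}\label{lem:form}
The form $E$ is bounded on $H^1(M)$ and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $E(u)-\int_M|\nabla u|^2$ is weakly sequentially continuous. In particular, for every $\epsilon>0$ its absolute value is at most $\epsilon\|\nabla u\|_{L^2(M)}^2+C_\epsilon\|u\|^2_{L^2(M)}$.
\item $E(u)+\Lambda\int_{\partial M}u^2$ is coercive for large $\Lambda$. Hence $Q(M,\partial M)>-\infty$, and $E$ is coercive if $Q(M,\partial M)>0$.
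\item Let $g_j\to g$ in $C^2$. Let $M_j$ be obtained by replacing $\phi$ with $\phi_j$ in a compact part of one chart, where $\phi_j\to\phi$ in $C^1$ with uniform $C^{1,\omega}$ bounds. Identify $M$ with $M_j$ by maps that preserve $y$ and tend to the identity in $C^1$. Then $E_j\to E$ in operator norm.
\end{enumerate}
\end{lemma}

\begin{proof}
Boundedness and (iii) follow from \eqref{pairbound}. If $u_k\rightharpoonup u$ in $H^1$, then in each chart $\sup_t\|(u_k-u)(\cdot,t)\|_{L^2}\to0$, and \eqref{bc} gives (i). If the first claim in (ii) failed, there would be $u_k\rightharpoonup u$ with $\|u_k\|_{H^1}=1$ and $E(u_k)+k\int_{\partial M}u_k^2\le1/k$. Then $u\in H^1_0$ and $E(u)\le0$, so $u=0$ by \eqref{H}. By (i) we get $\|\nabla u_k\|_2\to0$, a contradiction. The other claims in (ii) follow from H\"older's inequality.
\end{proof}

\subsection{Local analysis near a boundary point}
Fix $z\in\partial M$. We change the metric by a conformal factor equal to $1$ at $z$, with Hessian chosen so that $\Ric(z)=0$. We call the new metric $g$ again and use normal coordinates at $z$. After scaling the original metric by a large constant, we may assume that $M\cap B_4=\Omega\cap B_4$. Here $\Omega$ is as in Section~\ref{sec:half}, with $\phi\in C^{1,\omega}$ supported in $B_8$ and $\nabla\phi(0)=0$. We call these coordinates \emph{adapted}. All bounds below are uniform in $z$.

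Let $\beta=1/2$. If $\partial M$ is known to be $C^{1,3/4}$, we also allow $\beta=3/4$. Since $\int_0^1\omega(rt)^2t^{-2}dt=r\int_0^r\omega(t)^2t^{-2}dt$, in both cases
\begin{equation}\label{scaled}
\|(\nabla\phi)(r\,\cdot)\|_{X(B_4)}\le Cr^\beta,\qquad0<r\le1 .
\end{equation}
Let $\eta$ be a radial cutoff, equal to $1$ on $B_{3/2}$ and supported in $B_2$. Define
\[
u_\delta=\eta\,(U+\hat\chi),\qquad G_0=\eta\,|x|^{2-n},\qquad D(v)=E(v)-Q_0\|v\|^2_{L^p(\partial M)} .
\]
We let $\delta$ and $r$ range over the numbers $2^{-k}$, $k\ge0$, with $\delta$ small.

\begin{proposition}\label{prop:test}
We have
\[
D(u_\delta)=-F_\delta+\sum_{\delta\le r\le1}\cR_{r,\delta}+O(\delta^{2-n+4\beta}),\qquad|\cR_{r,\delta}|\le Cr^{2-n+3\beta}.
\]
For fixed $r$, the limit $\cR_r=\lim_{\delta\to0}\cR_{r,\delta}$ exists and depends only on $g$ and $\phi$ outside $B_{r/2}$.
\end{proposition}

\begin{proof}
Let $V=\int_{\partial M}|u_\delta|^p\,d\sigma_g$. By \eqref{taylor}, $V-V_0=O(\delta^{2\beta-m})$. So \eqref{Q0} gives
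\[
Q_0V^{2/p}=2a\delta V_0+\frac{4a^2\delta}{m}(V-V_0)+O(\delta^{2-n+4\beta}).
\]
By Lemma~\ref{lem:model}, it remains to estimate
\[
J(u_\delta)-J_2=\big(J^e(u)-J_2\big)+\big(J(u_\delta)-J^e(u)\big).
\]
We split all integrals and pairings with the radial partition of unity
\[
\theta_\delta=\eta(x/\delta),\qquad\theta_r=\eta(x/r)-\eta(2x/r)\quad(\delta<r<1),\qquad\theta_1=1-\eta(2x),
\]
using $\theta_r(y,0)$ in boundary terms. Let $\cR_{r,\delta}$ be the total contribution of $\theta_r$.

With $\rho=|x|+\delta$ we have $|\chi_0|+\rho|\nabla\chi_0|\le C\delta\rho^{\beta-m}$. The Poisson formula and the Caccioppoli inequality up to the boundary give
\begin{equation}\label{chi}
|\chi|\le C\delta\rho^{\beta-m},\qquad\int_{R\le\rho\le2R}|\nabla\chi|^2\le C(\delta/R)^2R^{2-n+2\beta}\quad(R\ge\delta).
\end{equation}
Thus, away from the origin, $U\to|x|^{2-n}$, $\chi\to0$ uniformly and in energy, and $\chi_0\to0$ in $C^1$. This proves the last assertion and the bound for $r=1$. From now on $r\le1/2$.

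\smallskip\noindent\textbf{The Euclidean terms.}
We have $|\nabla\hat\chi|^2=(1+O(r^\beta))|\nabla\chi|^2$ at corresponding points, and the shear preserves volume. By \eqref{chi}, the first term of \eqref{Je} contributes $O(r^{2-n+3\beta})$. So do the remainders in \eqref{taylor}, because $\eps\le Cr^\beta$. What is left of $J^e(u)-J_2$ is
\[
\frac am\pair{\Delta\phi}{\theta_r(u^2-w^{-2a})}-\frac am\pair{W^{-2}\phi_i\phi_j\,\partial_i\phi_j}{\theta_ru^2}.
\]
Rescale $y$ by $r$, which produces a factor $r^{m-1}$. The rescaled functions $\theta_ru^2$ and $\theta_r(u^2-w^{-2a})$ have $C^1$ norms $O(r^{-4a})$ and $O(r^{2\beta-4a})$, since $w^au$ is a smooth function of $(s,\xi)$ with no term linear in $s$. By \eqref{scaled}, the rescaled $W^{-2}\phi_i\phi_j$ has $X$ norm $O(r^{2\beta})$. As $m-1-4a=2-n$, estimate \eqref{pairbound} bounds both pairings by $Cr^{2-n+3\beta}$.

\smallskip\noindent\textbf{The ambient metric.}
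Since $\Ric(z)=0$, we have
\begin{gather*}
g^{ij}x_j=x_i,\qquad g-g_e=O(|x|^2),\qquad\det g=1+O(|x|^3),\qquad R_g=O(|x|),\\
\partial_ig^{in}=O(|x|^2),\qquad g^{nn}=1+\pi(y)+O(|x|^3),
\end{gather*}
where $\pi$ is a trace-free quadratic form in $y$. The difference between the interior integrands of $J(u_\delta)$ and $J^e(u)$ is therefore
\[
4a^2\delta^2|x+\delta e_n|^{-2n}\pi(y)+O\big(r^3|\nabla U|^2+r^2|\nabla U||\nabla\hat\chi|+r^2|\nabla\hat\chi|^2+ru^2\big).
\]
The first term, multiplied by $\theta_r$, has integral zero over $\R^n_+$. Within $B_{2r}$, the sets $\Omega$ and $\R^n_+$ differ by volume $O(r^{n+\beta})$. With \eqref{chi}, the interior contribution is $O(r^{4-n+\beta})$.

On the boundary, $d\sigma_g-d\sigma_{g_e}=(\frac12\pi(y)+O(r^{2+\beta}))dy$, and $\theta_rw^{-m}\pi$ has integral zero. So the term with $u^p$ contributes $O(r^{4-n+\beta})$. Next, after rescaling, $A^{ij}$ differs from its Euclidean value by $O(r^2)$ in $X$. Finally $A^0(0,\cdot)=0$, and the mean curvature of the planes $x_n=\mathrm{const}$ gives
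\[
A^0(x,0)=-\partial_ig^{in}+\tfrac12\partial_ng^{nn}+O(|x|^2)=O(|x|^2).
\]
Hence $A^0(x,\nabla\phi)=O(r^{1+\beta})$, and the mean curvature term also contributes $O(r^{4-n+\beta})$. This is enough, because $2+\beta\ge3\beta$.
\end{proof}

We record two more formulas. Let $v$ be Lipschitz and vanish near $z$. Then $\ell(v):=E(G_0,v)$ is defined by locality. Adding $v$ to $u_\delta$ changes $V$ by $O(1)$, and therefore changes $V^{2/p}$ by $O(\delta)$. By \eqref{chi},
\begin{equation}\label{addv}
D(u_\delta+v)=D(u_\delta)+2\ell(v)+E(v)+o(1)\qquad(\delta\to0).
\end{equation}
If $v$ is also supported in $B_1$, Green's formula and the Gauss lemma give
\begin{equation}\label{ell}
\ell(v)=\int_Mv\,L_gG_0+2a\int|x|^{-n}(\phi-y\cdot\nabla\phi)\,v\sqrt{\det g}\,dy+a\pair h{G_0v},
\end{equation}
and $L_gG_0=O(|x|^{3-n})$.

\section{General manifolds: proof of the main theorems}\label{sec:proofs}

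The next two propositions prove Theorem~\ref{thm:main}(ii). In both, the hypothesis means that $D\ge0$ on $H^1(M)$.

\subsection{Dimensions four and higher}

\begin{proposition}\label{prop:high}
If $n\ge4$ and $Q(M,\partial M)\ge Q_0$, then $\partial M$ is smooth and umbilic.
\end{proposition}

\begin{proof}
Write $e(z,r)$ for the excess in coordinates adapted to $z$. Proposition~\ref{prop:test} and \eqref{Fbounds} give, uniformly in $z$,
\begin{equation}\label{decay}
e(z,r)\le C\begin{cases}r^{3/2}&\text{if }\beta=1/2,\\ r^2&\text{if }\beta=3/4\text{ and }n=4,\\ r^{9/4}&\text{if }\beta=3/4\text{ and }n\ge5.\end{cases}
\end{equation}

\smallskip\noindent\textbf{Two derivatives.}
Fix a small chart in which $g$ is close to $g_e$ and $\partial M$ is parametrized by $\Gamma(y)=(y,\Phi(y))$, with $\nabla\Phi$ small. Let $Z(y)\in\R^m$ consist of the first $m$ components of $\nu$. Then $Z$ is a smooth function of $(y,\Phi,\nabla\Phi)$, and $\nabla\Phi$ is a smooth function of $(y,\Phi,Z)$.

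Let $(y',x_n')$ be coordinates adapted to $z=\Gamma(y_0)$, and let $L$ be the differential at $z$ of the change to the fixed chart. For $|y'|\le r$ we have $|\nabla\phi|\le Cr^{1/2}$, so
\[
\nu=L(\nabla\phi,-1)+O(r),\qquad\Gamma=z+L(y',0)+O(r^{3/2}).
\]
The optimal $\kappa$ in $e(z,r)$ is $O(r^{-1/2})$. Thus $\nu-\kappa\Gamma$ equals a constant plus $L(\nabla\phi-b-\kappa y',0)+O(r)$. It follows that
\begin{equation}\label{Z}
\inf_{b,\kappa}\ r^{-m}\int_{B_{r/2}(y_0)}|Z-b-\kappa y|^2\,dy\le C\big(e(z,r)+r^2\big).
\end{equation}
By the first case of \eqref{decay} and Campanato's characterization of H\"older spaces \cite{Ca}, $Z\in C^{0,3/4}$. So $\partial M$ is $C^{1,3/4}$, we may take $\beta=3/4$, and the right side of \eqref{Z} is $O(r^2)$.

Consider the distribution $T_{ij}=\partial_iZ^j-\frac1m\delta_{ij}\dv Z$. This expression vanishes on the fields $b+\kappa y$. By \eqref{Z}, the mollifications of $T$ are uniformly bounded, so $T\in L^\infty$. Differentiating gives
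\begin{equation}\label{lapZ}
\Delta Z^j=\partial_iT_{ij}+\frac1{m-1}\,\partial_iT_{ji}.
\end{equation}
By the Calder\'on--Zygmund estimates, $Z\in W^{1,q}_{\rm loc}$ for every finite $q$. In particular, $h$ is given by a function in $L^q$ and the normal is differentiable almost everywhere.

\smallskip\noindent\textbf{Umbilicity.}
At almost every $z$ we have $\nabla\phi(y)=Sy+o(|y|)$ in adapted coordinates, with $S$ symmetric, and $z$ is a Lebesgue point of $h$ with value $\operatorname{tr}S/m$. We claim that the trace-free part $S^\circ$ vanishes. Since $r^{-2}e(z,r)$ tends to a positive multiple of $|S^\circ|^2$, this follows from \eqref{decay} if $n\ge5$.

If $n=4$, Proposition~\ref{prop:test} gives $D(u_\delta)\le C$. By \eqref{addv},
\begin{equation}\label{four}
0\le C+2\ell(v)+E(v)
\end{equation}
for all Lipschitz $v$ vanishing near $z$. Let $v_r=r^{-1}\zeta(x/r)$, with $\zeta$ smooth and supported in $\{1<|x|<2\}$. These functions are bounded in $H^1$ and have disjoint supports. By \eqref{ell},
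\[
\lim_{r\to0}\ell(v_r)=-\int\zeta(y,0)\,|y|^{-4}\,S^\circ(y,y)\,dy .
\]
If $S^\circ\ne0$, we choose $\zeta$ so that this limit is $-1$. Let $v$ be $\tau$ times the sum of $K$ of the $v_r$ with small $r$. Then $2\ell(v)+E(v)\le-\tau K+C\tau^2K$. For small $\tau>0$ and large $K$ this contradicts \eqref{four}.

\smallskip\noindent\textbf{Smoothness.}
Umbilicity is conformally invariant, so in the fixed chart $\nabla_{\partial_i\Gamma}\nu=h\,\partial_i\Gamma$ almost everywhere. The first $m$ components say that $\partial_iZ^j-h\delta_{ij}$ is a smooth function of $(y,\Phi,\nabla\Phi)$. Hence so is $T$. If $Z\in C^{k,3/4}$, then $T\in C^{k,3/4}$, and Schauder estimates for \eqref{lapZ} give $Z\in C^{k+1,3/4}$. Thus $\Phi$ is smooth.
\end{proof}

\subsection{Dimension three}
We use the positive mass theorem of Almaraz, Barbosa and de Lima \cite[Theorem 1.1 and Remark 1.1]{ABL}: in a smooth asymptotically flat three-manifold with noncompact boundary, nonnegative scalar curvature and nonnegative mean curvature, each end has nonnegative mass. Compact boundary components are allowed. The nonorientable case follows by passing to the orientable cover.

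\begin{proposition}\label{prop:three}
If $n=3$ and $Q(M,\partial M)\ge Q_0$, then $\partial M$ is smooth.
\end{proposition}

\begin{proof}
Fix $z$ and adapted coordinates, and take $\beta=1/2$. The whole curvature tensor vanishes at $z$, so $g-g_e=O(|x|^3)$. We have $\eps\le C\omega(|y|)$ and $\delta w^{-2}\le|y|^{-3}$. By \eqref{Fbounds}, \eqref{D} and dominated convergence, $F_\delta\to0$. Proposition~\ref{prop:test} then shows that
\begin{equation}\label{D0}
D_0:=\lim_{\delta\to0}D(u_\delta)=\sum_{r\le1}\cR_r,\qquad|\cR_r|\le Cr^{1/2}.
\end{equation}
By \eqref{addv},
\[
\mu:=D_0+\inf_v\big(2\ell(v)+E(v)\big)\ge0 .
\]
In particular $\ell(v)^2\le D_0E(v)$. Functions vanishing near $z$ are dense in $H^1(M)$, so $\ell$ extends to a bounded functional. Since $E$ is coercive, the infimum is attained at a unique $v_*\in H^1(M)$. The function $G=G_0+v_*$ satisfies $E(G,v)=0$ for all $v$ vanishing near $z$. We will show that $G^4g$ is Ricci-flat.

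\smallskip\noindent\textbf{Flattening near $z$.}
Put $\zeta_r=1-\eta(\cdot/r)$, $\phi_r=\zeta_r(y,0)\,\phi$ and $g_r=g_e+\zeta_r(g-g_e)$. This defines a manifold $(M_r,g_r)$ that is a flat half-ball in $B_{3r/2}$. The coordinates are still normal. By concavity of $\omega$, the functions $\phi_r$ are uniformly $C^{1,\omega}$. So \eqref{D0} applies to $M_r$ with uniform constants, and its constant $D_{0,r}$ satisfies $|D_{0,r}-D_0|\le Cr^{1/2}$.

Let $\hat\zeta_r(x)=\zeta_r(y,x_n-\phi(y))$, and identify $M$ with $M_r$ by $x\mapsto x-(1-\hat\zeta_r)\phi(y)e_3$. Then $E_r\to E$ by Lemma~\ref{lem:form}(iii). We claim that also $\ell_r\to\ell$ in norm. The two functionals agree on functions vanishing in $B_{3r}$. By Hardy's inequality, cutoffs at any scale are uniformly bounded multipliers of $H^1$. It therefore suffices to consider $v$ supported in $B_{8r}\setminus\{0\}$. For such $v$, \eqref{ell} gives
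\begin{equation}\label{ell3}
\ell(v)=\tfrac14\pair{\Delta(|y|^{-2}\phi)}{|y|v}+O(r)\|v\|_{H^1}.
\end{equation}
Indeed, the first term is the part of \eqref{ell} that is linear in $\phi$ when $g=g_e$. The remaining terms are cubic in $\phi$ or involve $g-g_e$. On a dyadic shell of radius $\rho$, the rescaled $G_0$ has size $\rho^{-1}$ and the rescaled $v$ has $H^1$ norm at most $C\rho^{-1/2}\|v\|_{H^1}$. By \eqref{pairbound} and \eqref{scaled}, those terms contribute at most $C\rho\cdot\rho^{3/2}\cdot\rho^{-1}\cdot\rho^{-1/2}\|v\|_{H^1}$, and summing over $\rho$ gives \eqref{ell3}.

The same formula holds for $\ell_r$ with $\phi_r$ in place of $\phi$. The commutator $[\Delta,\zeta_r](|y|^{-2}\phi)$ is $O(\omega(r)r^{-3})$ and is supported in $B_{2r}$. The trace embedding into $L^4$ gives
\[
|\ell_r(v)-\ell(\hat\zeta_rv)|\le C\big(r+\omega(r)r^{-1/2}\big)\|v\|_{H^1}=o(1)\|v\|_{H^1}.
\]
Also $|\ell((1-\hat\zeta_r)v)|=o(1)\|v\|_{H^1}$, because the $H^1(M\cap B_{3r})$ norm of the Riesz representative of $\ell$ tends to zero. This proves the claim. By coercivity, $\mu_r\to\mu$ and the minimizers converge to $v_*$ in $H^1$.

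\smallskip\noindent\textbf{The sign of $\mu$.}
Fix a small $r$ and write $\zeta=\zeta_{r/2}$. On $M_r$ we have
\begin{equation}\label{flat}
D_{0,r}=E_r(G_0,\zeta G_0),\qquad\ell_r(v)=E_r(G_0,\zeta v).
\end{equation}
The second identity follows from \eqref{ell}. For the first, note that now $\chi_0=O(\delta)$ in $C^1$ and $\chi_0=0$ on $B_r$. Hence $E_r(u_\delta)=E_r(\eta U,\eta U+2\eta\hat\chi)+o(1)$. Split the second argument by $1=\zeta+(1-\zeta)$. The first part tends to $E_r(G_0,\zeta G_0)$. By Green's formula the second part is $2a\delta V_0+O(\delta)$, and so is $Q_0\|u_\delta\|^2_{L^p}$.

Next we mollify $\partial M_r$ outside $B_r$, one chart at a time, and define $D_0$, $\ell$ and $\mu$ for the new domains by \eqref{flat}. By Lemma~\ref{lem:form}(iii), the values of $\mu$ and the minimizers converge to those of $M_r$.

Consider one of these smooth domains, and omit indices. Near $z$ the minimizer $v_*$ is harmonic with zero Neumann data, so $G=|x|^{-1}+v_*(0)+O(|x|)$. Testing with the negative part of $G$ gives $G\ge0$, and the maximum principle gives $G>0$. Since $E(G,\zeta G)=E(G,\zeta v_*)=0$,
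\begin{align*}
\mu=D_0+\ell(v_*)=E(G_0,\zeta G)&=E(G,\zeta v_*)-E(v_*,\zeta G)\\
&=\int\nabla\zeta\cdot(v_*\nabla G-G\nabla v_*)=-2\pi\,v_*(0).
\end{align*}
The metric $G^4g_r$ on the punctured domain is asymptotically flat and scalar-flat, with minimal boundary. Its mass is a positive multiple of $v_*(0)$, so $\mu\le0$. Passing to the limit twice, we get $\mu\le0$ and $G\ge0$ on the original $M$. As $G_0\notin H^1$, the function $G$ is not identically zero. It is therefore smooth and positive in the interior.

\smallskip\noindent\textbf{Variation of the metric.}
Let $k$ be a smooth symmetric tensor with compact support in the interior of $M$. Let $E^\tau$ be the form associated with $g+\tau k$, and put
\[
\mu(\tau)=D_0+(E^\tau-E)(G_0)+\inf_v\big(2E^\tau(G_0,v)+E^\tau(v)\big).
\]
The approximations above can be made away from the support of $k$. On the approximating domains, $\mu(\tau)$ is then the quantity that \eqref{flat} defines for the metric $g_r+\tau k$. So the same argument gives $\mu(\tau)\le0$ for small $|\tau|$, while $\mu(0)\ge0$. By coercivity $\mu(\tau)$ is differentiable, and
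\[
0=\mu'(0)=\frac{d}{d\tau}\Big|_{\tau=0}(E^\tau-E)(G).
\]
Now $8(E^\tau-E)(G)$ is the change in total scalar curvature from $G^4g$ to $G^4(g+\tau k)$. Since $k$ is arbitrary, $G^4g$ is Ricci-flat in the interior.

\smallskip\noindent\textbf{Smoothness.}
For $f=G^{-2}$, this gives $\nabla^2f+f\Ric_g=\lambda g$ for some function $\lambda$. Taking the divergence and the trace, we find
\[
2\,d\lambda=R_g\,df+\tfrac12f\,dR_g-2\Ric_g(\nabla f,\cdot).
\]
So $(f,df,\lambda)$ solves a closed first-order linear system whose coefficients are smooth on the ambient manifold. Interior points are joined by interior paths of bounded length. By Gronwall's inequality, all derivatives of $f$ are bounded, and so $f$ extends smoothly across $\partial M$. If $f$ vanished at a boundary point $z'\ne z$, then $G^4\ge C^{-1}\dist(\cdot,z')^{-2}$. This is impossible, since the trace of $G$ is in $L^4$ near $z'$.

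Thus $G$ is smooth and positive up to $\partial M\setminus\{z\}$, and its equation gives
\[
a\pair hv=-\int_{\partial M}G^{-1}\partial_\nu G\;v\,d\sigma_g
\]
for $v$ vanishing near $z$. By density this holds for $v\in X$ in any chart. Take $v=\psi\,g(\partial_3,\nu)$ with $\psi$ a test function. By smooth approximation, $m\pair hv$ is the first variation of area along $\psi\,\partial_3$. Hence the graph is a $C^{1,1/2}$ weak solution of a prescribed mean curvature equation whose right side is a smooth function of the point and the normal. By elliptic regularity it is smooth. So $\partial M\setminus\{z\}$ is smooth, and $z$ was arbitrary.
\end{proof}

\subsection{Existence and global stability}\label{ssec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from Propositions~\ref{prop:high} and~\ref{prop:three}.

For (iii), Lemmas~\ref{lem:compact} and~\ref{lem:reg} show that $\cM_1=\{v\in\cM:\|v\|_{L^p(\partial M)}=1\}$ is nonempty, is compact in $H^1$, and consists of positive continuous functions. Cover it by finitely many of the neighborhoods given by Lemma~\ref{lem:local}, and let $\gamma$ be the largest of their exponents. Since $\cM$ is a cone, $d(u,\cM)\le1$. So \eqref{stab} holds in the union of these neighborhoods. For normalized $u\ge0$ outside it, Lemma~\ref{lem:compact} bounds the deficit from below by a positive constant. Both sides of \eqref{stab} are invariant under scaling, so (iii) follows.

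Part (i) follows from (ii) and (iii) if $\partial M$ is not smooth, and from Theorem A if it is.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
Now \eqref{D} fails and $\partial M$ is smooth. In Fermi coordinates centered at $z$ we have $M=\{x_n\ge0\}$ and $g=dx_n^2+g_{ij}(x)\,dy_i\,dy_j$. For small, compactly supported $\psi$, let $M_\psi$ be given by $x_n\ge\psi(y)$ in this chart and agree with $M$ elsewhere.

\begin{lemma}\label{lem:wiggle}
Let $O\subset\R^m$ be an open disc in the chart, and let $\epsilon,K>0$. There are $\psi\in C^\infty_c(O)$ with $\|\psi\|_{C^{1,\omega}}\le\epsilon$, and a smooth function $u$ on $M_\psi$ supported over $O$, such that $Q(u)\le-K$.
\end{lemma}

\begin{proof}
We use Oskolkov's choice of scales \cite{Os}. The quotient $\omega(t)/t$ is nonincreasing, and it tends to infinity at $0$ because \eqref{D} fails. Let $t_0=1$, and let $t_{j+1}$ be the largest $t$ such that
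\[
\omega(t)\le\tfrac12\,\omega(t_j)\qquad\text{and}\qquad\omega(t)/t\ge2\,\omega(t_j)/t_j .
\]
Then $t_{j+1}\le t_j/4$, and one of the two inequalities is an equality at $t_{j+1}$. Accordingly, $\int_{t_{j+1}}^{t_j}\omega^2t^{-2}dt$ is at most $4\omega(t_{j+1})^2/t_{j+1}$ or at most $4\omega(t_j)^2/t_j$. Hence $\sum\omega(t_j)^2/t_j=\infty$. Summing two geometric series also gives
\begin{equation}\label{osk}
\sum_j\omega(t_j)\min(1,t/t_j)\le4\,\omega(t).
\end{equation}

Fix $N>0$. For each $j_0$ we can choose $j_1>j_0$ and $0<\lambda\le1/j_0$ so that the numbers $\alpha_j=\lambda\omega(t_j)$ satisfy $\sum\alpha_j^2/t_j=N$. Here and below, sums run over $j_0\le j\le j_1$, and $o(1)$ refers to $j_0\to\infty$. Note that $\sum\alpha_j=o(1)$. Fix $\zeta\in C_c^\infty(O)$ equal to $1$ on a smaller disc $O'$, and set
\[
\psi=\zeta(y)\sum\alpha_jt_j\cos(y_1/t_j),\qquad f=\sum\alpha_j\cos(y_1/t_j).
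\]
By \eqref{osk}, $\|\psi\|_{C^{1,\omega}}\le C\lambda=o(1)$. On $O'$, the function $\psi$ depends only on $y_1$. There $f$ and $\psi'$ tend to zero uniformly and have modulus of continuity at most $C\sum\alpha_j\min(1,t/t_j)$. For $k\ge j$,
\[
\int_0^\infty\min\Big(\frac1t,\frac1{t_j}\Big)\min\Big(\frac1t,\frac1{t_k}\Big)dt=\frac{2+\log(t_j/t_k)}{t_j}\le\frac{C\,2^{-(k-j)/2}}{\sqrt{t_jt_k}} .
\]
Schur's test gives $\|f\|_{X(O')}^2+\|\psi'\|_{X(O')}^2\le CN$.

Fix a smooth function $u_0(y,t)$ with $u_0(\cdot,0)\not\equiv0$, supported where $y\in O'$ and $t$ is small. For $0<\tau<1$ let $u=u_0\,(1+\tau\tilde f)$, evaluated at $t=x_n-\psi(y)$. The interior part of $E(u)$ and the term with $A^0$ in \eqref{hform} are together at most $C+C\tau^2N$. In Fermi coordinates,
\[
A^{11}=\sqrt{\det g}\,\Big(g^{11}-\frac{(g^{11}\psi')^2}{1+g^{11}\psi'^2}\Big)
\]
has no term linear in $\psi'$. Let $b(y)$ be the value of $\sqrt{\det g}\,g^{11}u_0^2$ at $(y,0)$. By \eqref{alg}, $A^{11}u^2-b\,(1+2\tau f)\to0$ in $X$ on the boundary. So \eqref{pairbound} gives
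\[
\int A^{11}\psi''u^2\,dy=\int b\,(1+2\tau f)\,\psi''\,dy+o(1)=-\tau N\int b\,dy+o(1).
\]
For the last equality, note that $\int b\,\psi''=o(1)$ and that the constant term of $f\psi''$ is $-N/2$. After one integration by parts, its oscillating terms contribute $O((\sum\alpha_j)^2)$.

Altogether,
\[
E(u)\le C+C\tau^2N-C^{-1}\tau N+o(1),
\]
with $C$ independent of $\tau$ and $N$, and $\|u\|_{L^p(\partial M_\psi)}\to\|u_0\|_{L^p(\partial M)}>0$. We choose $\tau$ small, then $N$ large, and then $j_0$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(i) Take disjoint closed discs $\overline{O_k}$ that avoid $0$ and shrink to it. Apply Lemma~\ref{lem:wiggle} in $O_k$ to get $\psi_k$ and $u_k$ with $\|\psi_k\|_{C^{1,\omega}}\le2^{-k}\epsilon$ and $Q(u_k)\le-k$. Let $M'=M_{\sum\psi_k}$. It is smooth away from $z$, and $Q(M',\partial M')=-\infty$.

Suppose that $u>0$ solves \eqref{P} on $M'\setminus\{z\}$. For $v$ vanishing near $z$, testing the equation with $v^2/u$ gives
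\begin{equation}\label{ground}
E(v)=\int_{M'}u^2|\nabla(v/u)|^2+ac\int_{\partial M'}u^{p-2}v^2 .
\end{equation}
By H\"older's inequality, $Q(v)\ge-a|c|\,\|u\|_{L^p(\partial M')}^{p-2}$. If this norm is finite, we get a contradiction for $v=u_k$ and large $k$.

(ii) Let $M_0=M$, $Y_0=Q(M,\partial M)$ and $Y_k=Y+(Y_0-Y)/(k+1)$. As $Y_0>0$, condition \eqref{H} holds, and it persists under small $C^1$ perturbations. By Lemma~\ref{lem:form}, the Sobolev quotient is continuous along smooth families of such domains.

Suppose that $M_k$ is smooth with quotient $Y_k$. Choose $v_k$ vanishing near $z$ with $Q(v_k)\le Y_k+2^{-k}$, and $\rho_k\le e^{-k}$ with $v_k=0$ in $B_{2\rho_k}$. All later perturbations will be made in $B_{\rho_k/2}$. Apply Lemma~\ref{lem:wiggle} with norm at most $2^{-k}\epsilon$, in a disc whose closure avoids $0$ and the earlier discs. The resulting domain has negative quotient. Multiplying the perturbation by a suitable number in $(0,1)$ gives $M_{k+1}$ with quotient $Y_{k+1}$.

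Let $M'$ be the limit. Every function on $M'$ vanishing near $z$ is a competitor for some $M_k$, and every $v_k$ is a competitor for $M'$. So $Q(M',\partial M')=Y$.

Suppose that $u$ is a minimizer as in the statement. Let $\zeta_k$ be the logarithmic cutoff that vanishes on $B_{\rho_k}$ and equals $1$ outside $B_{\sqrt{\rho_k}}$, so that $|\nabla\zeta_k|\le C/(k|x|)$. Then $\zeta_ku$ is a competitor for $M_k$. By \eqref{ground} and the inequalities of H\"older and Hardy,
\[
Y_k\|\zeta_ku\|_{L^p}^2\le E(\zeta_ku)\le Y\|\zeta_ku\|_{L^p}^2+Ck^{-2}\|u\|_{H^1}^2 .
\]
Since $\|\zeta_ku\|_{L^p}\to1$, this gives $Y_k-Y=O(k^{-2})$, a contradiction.
\end{proof}

\appendix
\section{Compactness and regularity of minimizers}

In both appendices $Y=Q(M,\partial M)$, and $\|\cdot\|_p$ is the norm of $L^p(\partial M)$.

\begin{lemma}\label{lem:compact}
If $Y<Q_0$, every sequence $u_k\ge0$ with $\|u_k\|_p=1$ and $E(u_k)\to Y$ has a subsequence that converges in $H^1$ to a minimizer.
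\end{lemma}

\begin{proof}
Since $\partial M$ is $C^1$, it can be flattened in small charts by maps with bi-Lipschitz constants close to $1$. Take cutoffs with $\sum\zeta_j^2=1$ subordinate to such charts and the interior, and note that $\|v\|_p^2\le\sum\|\zeta_jv\|_p^2$. The sharp trace inequality \cite{E88} gives, for every $\epsilon>0$,
\[
(Q_0-\epsilon)\|v\|_p^2\le\|\nabla v\|_{L^2(M)}^2+C_\epsilon\|v\|_{L^2(M)}^2 .
\]
By Lemma~\ref{lem:form}(ii) we may assume that $u_k=u+v_k$ with $v_k\rightharpoonup0$. Put $t=\|u\|_p^p$. The Brezis--Lieb lemma \cite{BL} gives $\|v_k\|_p^p\to1-t$. By Lemma~\ref{lem:form}(i),
\[
Y=E(u)+\lim\|\nabla v_k\|_2^2\ge Yt^{2/p}+Q_0(1-t)^{2/p}.
\]
Since $1-t^{2/p}\le(1-t)^{2/p}$ and $\max(Y,0)<Q_0$, this forces $t=1$. Then $E(u)\ge Y$, so $\nabla v_k\to0$ in $L^2$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $q>n$ and $V,f\in L^q(\partial M)$. If $u\in H^1(M)$ satisfies $E(u,v)=\int_{\partial M}(Vu+f)v$ for all $v\in H^1(M)$, then $u\in C(M)$. Moreover, every nonnegative minimizer of $Q$ is continuous and positive on $M$.
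\end{lemma}

\begin{proof}
Use the coordinates $(y,t)$ and formula \eqref{pairing}. Rewrite the other boundary integrals by means of $\int f(y)v(y,0)\,dy=-\iint f(y)\,\partial_tv\,dy\,dt$. After even reflection in $t$, the function $u$ solves a uniformly elliptic equation
\[
-\dv(\mathbf A\nabla u+\mathbf bu+\mathbf f)+\mathbf b\cdot\nabla u+\mathbf c\,u=0 .
\]
By \eqref{bc}, \eqref{D} and H\"older's inequality, there is $\epsilon>0$ such that all small balls satisfy
\[
\int_{B_r}\big(|\mathbf b|^2+|\mathbf c|+|\mathbf f|^2\big)\le Cr^{n-2+\epsilon}.
\]
Under this Morrey condition, weak solutions are locally H\"older continuous, and nonnegative solutions satisfy Harnack's inequality when $\mathbf f=0$. See \cite[Chapters 3 and 4]{MZ} or \cite{Za}. This proves the first claim.

A normalized minimizer $u\ge0$ solves the equation with $f=0$ and $V=Yu^{p-2}\in L^m(\partial M)$. By the first part and Harnack's inequality, it suffices to show that $u\in L^q(\partial M)$ for all finite $q$. We argue as in \cite{BK}. Put $v=u\min(u,k)^\theta$ with $\theta>0$, and test with $u\min(u,k)^{2\theta}$. This gives
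\[
\frac1{1+\theta}\int_M|\nabla v|^2\le\Big|E(v)-\int_M|\nabla v|^2\Big|+\int_{\partial M}|V|v^2 .
\]
Use Lemma~\ref{lem:form}(i), and split $V$ into a bounded part and a part that is small in $L^m$. We get $\|v\|_{H^1}\le C_\theta(\|v\|_{L^2(M)}+\|v\|_{L^2(\partial M)})$, uniformly in $k$. So if $u\in L^{2+2\theta}$ on both $M$ and $\partial M$, then $u\in L^{p(1+\theta)}$ on both. Iteration finishes the proof.
\end{proof}

\section{The Lyapunov--Schmidt reduction}

The Schauder estimates used in \cite{BCV} are not available here, so we carry out the reduction in $\cH=H^1(M)\cap C(M)$.

\begin{lemma}\label{lem:local}
Let $v\in\cM$ with $\|v\|_p=1$. Then \eqref{stab} holds in an $H^1$ neighborhood of $v$, for some $C>0$ and $\gamma\ge0$.
\end{lemma}

\begin{proof}
Give $H^1(M)$ the inner product $(u,u')=E(u,u')+\Lambda\int_{\partial M}uu'$ from Lemma~\ref{lem:form}(ii). Define $T$ by $(Tf,u)=\int_{\partial M}fu$. By Lemma~\ref{lem:reg} and the closed graph theorem, $T:L^q(\partial M)\to\cH$ is bounded for $q>n$. The functional $Q$ is $C^2$ near $v$ in $H^1$, with gradient
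\[
\nabla Q(u)=2\|u\|_p^{-2}\Big(u-T\big(\Lambda u+E(u)\|u\|_p^{-p}|u|^{p-2}u\big)\Big).
\]
Since $v$ is continuous and positive, $Q:\cH\to\R$ and $\nabla Q:\cH\to\cH$ are analytic near $v$.

The Hessian at $v$ is $2(I-S)$, where $S$ is self-adjoint on $H^1$. It is compact on both $H^1$ and $\cH$, because the traces $H^1\to L^2(\partial M)$ and $\cH\to L^q(\partial M)$ are compact. Let $K$ be the kernel of $I-S$ in $H^1$. By the Fredholm alternative, $(I-S)\cH$ has codimension $\dim(K\cap\cH)$ in $\cH$. It lies in $K^\perp\cap\cH$, which has codimension $\dim K$ by density. So $K\subset\cH$, and $I-S$ is invertible on $K^\perp\cap\cH$.

The implicit function theorem gives an analytic map $F$ from a neighborhood of $0$ in $K$ to $K^\perp\cap\cH$, with $F(0)=0$ and $\nabla Q(v+k+F(k))\in K$. The function $\mathfrak q(k)=Q(v+k+F(k))-Y$ is analytic and nonnegative. By {\L}ojasiewicz's inequality \cite{Lo}, there is $\gamma\ge0$ such that
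\[
\mathfrak q(k)\ge C^{-1}\dist(k,\{\mathfrak q=0\})^{2+\gamma}
\]
near $0$. The Hessian at $v$ is coercive on $K^\perp$, and by continuity it remains so in an $H^1$ neighborhood of $v$. For $u=v+k+k'$ in this neighborhood, with $k'\in K^\perp$, Taylor's formula gives
\[
Q(u)-Y\ge C^{-1}\|k'-F(k)\|_{H^1}^2+\mathfrak q(k).
\]
If $k_0$ is a zero of $\mathfrak q$ closest to $k$, then $v+k_0+F(k_0)$ is a minimizer, and it is positive because it is close to $v$ in $\cH$. Since $F$ is Lipschitz, the right side is at least $C^{-1}\|u-(v+k_0+F(k_0))\|_{H^1}^{2+\gamma}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} A. S. Aiken and B. Borquez, \emph{Quantitative stability for fractional Yamabe minimizers}, arXiv:2609.00324.
\bibitem{ACM} K. Akutagawa, G. Carron and R. Mazzeo, \emph{The Yamabe problem on stratified spaces}, Geom. Funct. Anal. 24 (2014).
\bibitem{Al} S. Almaraz, \emph{An existence theorem of conformal scalar-flat metrics on manifolds with boundary}, Pacific J. Math. 248 (2010).
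\bibitem{ABL} S. Almaraz, E. Barbosa and L. L. de Lima, \emph{A positive mass theorem for asymptotically flat manifolds with a non-compact boundary}, Comm. Anal. Geom. 24 (2016); numbering as in arXiv:1407.0673.
\bibitem{ACR} R. Avalos, A. Cogo and A. Royo Abrego, \emph{Conformal Green functions and Yamabe metrics of Sobolev regularity}, arXiv:2507.01674.
\bibitem{BCV} B. Borquez, R. Caju and H. Van Den Bosch, \emph{Quantitative stability for Yamabe minimizers on manifolds with boundary}, J. Lond. Math. Soc. (2) 113 (2026), e70464.
\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979).
\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983).
\bibitem{Ca} S. Campanato, \emph{Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964).
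\bibitem{Ch} S. S. Chen, \emph{Conformal deformation to scalar flat metrics with constant mean curvature on the boundary in higher dimensions}, arXiv:0912.1302.
\bibitem{CEK} O. Chodosh, M. Eichmair and T. Koerber, \emph{On the Minkowski inequality near the sphere}, arXiv:2306.03848.
\bibitem{CES} O. Chodosh, M. Engelstein and L. Spolaor, \emph{The Riemannian quantitative isoperimetric inequality}, J. Eur. Math. Soc. 25 (2023).
\bibitem{ENS} M. Engelstein, R. Neumayer and L. Spolaor, \emph{Quantitative stability for minimizing Yamabe metrics}, Trans. Amer. Math. Soc. Ser. B 9 (2022).
\bibitem{E88} J. F. Escobar, \emph{Sharp constant in a Sobolev trace inequality}, Indiana Univ. Math. J. 37 (1988).
\bibitem{E92} J. F. Escobar, \emph{Conformal deformation of a Riemannian metric to a scalar flat metric with constant mean curvature on the boundary}, Ann. of Math. 136 (1992); addendum, 139 (1994).
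\bibitem{E96} J. F. Escobar, \emph{Conformal metrics with prescribed mean curvature on the boundary}, Calc. Var. Partial Differential Equations 4 (1996).
\bibitem{Fu} B. Fuglede, \emph{Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$}, Trans. Amer. Math. Soc. 314 (1989).
\bibitem{Gl} F. Glaudo, \emph{Minkowski inequality for nearly spherical domains}, arXiv:2109.04972.
\bibitem{HT} M. Holst and G. Tsogtgerel, \emph{The Lichnerowicz equation on compact manifolds with boundary}, arXiv:1306.1801.
\bibitem{LS} E. Lenzmann and A. Schikorra, \emph{Sharp commutator estimates via harmonic extensions}, Nonlinear Anal. 193 (2020).
\bibitem{LY} R. Lin and B. Yu, \emph{Quantitative stability for minimizing Yamabe metrics with minimal boundary}, arXiv:2605.17191.
\bibitem{Lo} S. {\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES notes, 1965.
\bibitem{MZ} J. Mal\'y and W. P. Ziemer, \emph{Fine regularity of solutions of elliptic partial differential equations}, Amer. Math. Soc., 1997.
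\bibitem{M05} F. C. Marques, \emph{Existence results for the Yamabe problem on manifolds with boundary}, Indiana Univ. Math. J. 54 (2005).
\bibitem{M07} F. C. Marques, \emph{Conformal deformations to scalar-flat metrics with constant mean curvature on the boundary}, Comm. Anal. Geom. 15 (2007).
\bibitem{MN} M. Mayer and C. B. Ndiaye, \emph{Barycenter technique and the Riemann mapping problem of Cherrier--Escobar}, J. Differential Geom. 107 (2017).
\bibitem{MS} M. Mukherjee and U. Sarkar, \emph{One-bubble stability, reduced coefficients, and threshold compactness for the Escobar functional}, arXiv:2611.17750.
\bibitem{Os} K. I. Oskolkov, \emph{Approximation properties of summable functions on sets of full measure}, Mat. Sb. 103 (1977).
\bibitem{Po} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979).
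\bibitem{Vi} J. Viaclovsky, \emph{Monopole metrics and the orbifold Yamabe problem}, Ann. Inst. Fourier 60 (2010).
\bibitem{Za} P. Zamboni, \emph{H\"older continuity for solutions of linear degenerate elliptic equations under minimal assumptions}, J. Differential Equations 182 (2002).
\end{thebibliography}

\end{document}
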